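\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\PPi}{\boldsymbol{\Pi}}
\newcommand{\eps}{\varepsilon}

\title{Tree-compatible maps and the BPHZ theorem on homogeneous Lie groups}
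\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct regularity structures of decorated rooted trees over an arbitrary homogeneous Lie group, together with their renormalised models. We prove that the BPHZ models converge when the noise satisfies a spectral gap inequality, which solves a problem left open by Mayorcas and Singh. The construction rests on the fact that the Taylor expansion of a kernel along non-commuting vector fields is the exponential of a tree-compatible map, in the sense of Foissy. As an application, we construct the Anderson Hamiltonian and solve the parabolic Anderson equation on any compact quotient of a non-abelian Carnot group, for Gaussian noises in the full subcritical regime.
\end{abstract}

\maketitle

\section*{Introduction}

The theory of regularity structures \cite{Hai} solves a singular stochastic PDE in two stages. One first builds a model, that is, a family of random distributions $\Pi_x\tau$ indexed by points $x$ and by decorated rooted trees $\tau$. One then solves a deterministic fixed point problem driven by this model. On $\R^d$, the first stage is well understood. Bruned, Hairer and Zambotti \cite{BHZ} described the algebra of the trees and singled out a renormalisation, called BPHZ. Chandra and Hairer \cite{CH} proved that the BPHZ models converge when the mollification of the noise is removed. Following Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT}, proofs based on a spectral gap inequality were given in \cite{HS,BH}, and the result was extended to variable coefficients in \cite{BSS}.

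Many hypoelliptic operators, such as sub-Laplacians and the kinetic Fokker--Planck operator, are invariant under the translations of a non-commutative homogeneous group $G$. Mayorcas and Singh \cite{MS} carried the second stage over to such groups. For the first stage, they left open the extension of the algebraic constructions of \cite{BHZ}, and an analogue of the BPHZ theorem. They treated the Anderson equation on a compact quotient of a Carnot group by hand, and noted that its full subcritical regime would require such a theorem. The other results known to us in this setting also concern particular equations: the Anderson equation on Heisenberg groups in the It\^o and Young regimes \cite{BOTW,BCHOTW}, and kinetic equations by paracontrolled calculus \cite{HZZZ}.

On $\R^d$, the trees are decorated by multi-indices and the computations rest on binomial identities \cite{BHZ,BM}, which fail when derivatives do not commute. Foissy \cite{Foi} isolated what these identities are needed for. He takes vector spaces $D_E$ and $D_V$ of decorations for the edges and the vertices, and an endomorphism $\phi$ of $D_E\otimes D_V$, which acts on an edge and on its source when this edge is grafted or cut. The construction works when the actions on two edges with a common source commute. He calls this condition tree-compatibility, and shows that the map used on $\R^d$ is the exponential of a very simple tree-compatible map.

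We apply this idea to $G$. The edges are decorated by left-invariant derivatives of kernels, and the vertices by polynomials in the exponential coordinates $\eta_i$. We put
\[
\phi=\exp(\partial),\qquad \partial(a\otimes p)=\sum_i X_ia\otimes\eta_ip .
\]
The vector fields $X_i$ do not commute, but the $\eta_i$ do, and this suffices for tree-compatibility. For example, on the Heisenberg group, with $[X,Y]=Z$ and coordinates $x,y,z$,
\[
\phi(a\otimes1)=a\otimes1+Xa\otimes x+Ya\otimes y+Za\otimes z+\tfrac12(XY+YX)a\otimes xy+\tfrac12X^2a\otimes x^2+\cdots
\]
Cutting trees with $\phi$ gives a coproduct which is compatible with all changes of base point (Proposition~\ref{group}). This yields the regularity structure, its renormalised models and the BPHZ model (Propositions~\ref{model} and~\ref{bphz}). We renormalise with the preparation maps of Bruned \cite{Bru,BB}.

Our main result is the convergence of the BPHZ models, at an algebraic rate and to a limit independent of the mollifier (Theorem~\ref{main}). It holds for any homogeneous group, and the noise may be constant along a normal subgroup $N$, for instance along time. The trees with at least two noises must be less singular than the noises, and of degree greater than $-\bar Q/2$, where $\bar Q$ is the homogeneous dimension of $G/N$. This last bound is the usual one on $\R^d$ \cite{CH,HS}.

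The induction and the duality argument in the proof come from \cite{LOTT}, as does the way we estimate polynomials by testing them. We treat the derivative with respect to the noise by marked trees, as in \cite{BH}. That work uses a continuous scale of integrability exponents. We compare only its two ends, by means of averages over balls, so that the proof needs no Fourier transform on $G$, no wavelets and no semigroup.

We then consider a sub-Laplacian $L$ on a compact quotient of a non-abelian Carnot group, and a Gaussian noise $\xi$ of any regularity greater than $-2$. We prove that the operators $-L-\xi_\eps+c_\eps$ converge in the norm resolvent sense, and with them the solutions of the Anderson equation (Theorem~\ref{anderson}). We do not construct the extraction-contraction Hopf algebra of \cite{BHZ}, which we do not need, and we identify the renormalised equation, in the sense of \cite{BCCH}, only in this example.

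The first section introduces $\phi$, the trees and the structure group, and the second one the models. The convergence theorem is proved in the third section. The last section contains examples and the Anderson equation.

\begin{notation}
\begin{enumerate}
\item $G$ is a homogeneous Lie group \cite{FS}. It is simply connected and nilpotent, and its Lie algebra has a basis $X_1,\dots,X_d$ such that $X_i\mapsto\lambda^{s_i}X_i$ is an automorphism for all $\lambda>0$, with $s_i\geq1$. We denote by $\lambda\cdot z$ the dilations, by $e$ the unit, by $|\cdot|$ a symmetric homogeneous norm, and we put $Q=\sum s_i$. The Haar measure is invariant under translations on both sides and under inversion.
\item For $\psi\in\cD=C_c^\infty(G)$, we put $\psi^\lambda(z)=\lambda^{-Q}\psi(\lambda^{-1}\cdot z)$ and $\psi_x^\lambda(y)=\psi^\lambda(x^{-1}y)$. A subset $\mathfrak B$ of $\cD$ is bounded if its elements have a common compact support and each derivative is uniformly bounded on it. For $0<\lambda\leq1$, we put
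\[
[f]_\lambda(x)=\sup_{\psi\in\mathfrak B}|\langle f,\psi_x^\lambda\rangle| .
\]
An estimate on $[f]_\lambda$ is asserted for every bounded $\mathfrak B$, with a constant depending on $\mathfrak B$, and a larger bounded set is allowed on its right-hand side. For example, $[f]_\lambda(xz)\lesssim[f]_\lambda(x)$ if $|z|\lesssim\lambda$.
\item We put $f\star k(x)=\int f(xz)k(z)\,dz$. Then $(f\star k)\star\psi=f\star(\psi*k)$, where $*$ is the usual convolution. If $u$ is a left-invariant differential operator, homogeneous of order $|u|$, then $u(f\star\psi^\lambda)=\lambda^{-|u|}f\star(\hat u\psi)^\lambda$ for a right-invariant operator $\hat u$. If $\psi$ and $\chi$ stay in a bounded set, then $\psi^\lambda*\chi^\mu=\omega^{\max(\lambda,\mu)}$, where $\omega$ stays in a bounded set.
\end{enumerate}
\end{notation}

\section{Construction}

\subsection{The tree-compatible map of a homogeneous group}

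\begin{notation}
Let $\cU$ be the algebra of left-invariant differential operators, and $\cP$ the algebra of polynomials in the exponential coordinates $\eta_1,\dots,\eta_d$. The monomial $\eta^I$ has degree $|I|=\sum s_iI_i$. We define a basis $(E_I)$ of $\cU$, with $E_I$ of order $|I|$, by
\[
\exp\Big(\sum_i\eta_iX_i\Big)=\sum_I\eta^IE_I .
\]
The Taylor polynomial of $f$ at $x$ is given by $T^\gamma_xf(xz)=\sum_{|I|<\gamma}\eta^I(z)E_If(x)$.
\end{notation}

Taylor's formula for $t\mapsto f(x\exp(t\log z))$ gives, for $p\in\cP$ and $f$ smooth,
\begin{align}
p(xz)&=\sum_I\eta^I(z)E_Ip(x),\label{poly}\\
|f-T_x^\gamma f|(xz)&\lesssim\sum_{|I|\geq\gamma}|z|^{|I|}\sup_{|w|\lesssim|z|}|E_If(xw)|,\label{taylor}
\end{align}
where the last sum is restricted to $I_1+\dots+I_d\leq\max(0,\lceil\gamma\rceil)$. The polynomial $T^\gamma_xf$ is the only one of degree $<\gamma$ whose left-invariant derivatives of order $<\gamma$ agree with those of $f$ at $x$. Hence $uT_x^\gamma=T_x^{\gamma-|u|}u$.

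\begin{definition}
A kernel of order $\beta>0$ is a sum $K=\sum_{n\geq0}K_n$, where $K_n=2^{-n\beta}k_n^{2^{-n}}$ and $(k_n)$ is bounded in $\cD$. We fix finitely many kernels $K^j$, of orders $\beta_j$. We denote by $D_E$ the free left $\cU$-module which they generate, and we put $D_V=\cP$. The element $a=uK^j$ has degree $|a|=\beta_j-|u|$, and acts on smooth functions by $af=u(f\star K^j)$.
\end{definition}

Note that $f\mapsto f\star K^j$ sends polynomials to polynomials, and does not increase their degree.

\begin{definition}[see \cite{Foi}]
An endomorphism $\phi$ of $D_E\otimes D_V$ is tree-compatible if $\phi_{13}$ and $\phi_{23}$ commute on $D_E\otimes D_E\otimes D_V$, where the indices indicate the factors on which $\phi$ acts.
\end{definition}

\begin{proposition}\label{tc}
The map $\partial:a\otimes p\mapsto\sum_iX_ia\otimes\eta_ip$ is tree-compatible. So is
\[
\phi=\exp(\partial):a\otimes p\longmapsto\sum_IE_Ia\otimes\eta^Ip,
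\]
where the sum is a formal series in the $\eta_i$.
\end{proposition}

\begin{proof}
Both $\partial_{13}\partial_{23}$ and $\partial_{23}\partial_{13}$ send $a\otimes a'\otimes p$ to $\sum_{i,j}X_ia\otimes X_ja'\otimes\eta_i\eta_jp$. So the exponentials of $\partial_{13}$ and $\partial_{23}$ commute. The formula for $\phi$ is the definition of the $E_I$.
\end{proof}

\subsection{Trees and cuts}

\begin{definition}
We fix finitely many symbols $\Xi_\nu$, called noises, of degrees $\alpha_\nu<0$. We denote by $\cT$ the commutative $\cP$-algebra freely generated by the $\Xi_\nu$ and by symbols $\cI_a\tau$, which are bilinear in $a\in D_E$ and $\tau\in\cT$ and vanish for $\tau\in\cP$.
\end{definition}

A basis of $\cT$ is given by the rooted trees whose edges are decorated by elements $E_IK^j$, and whose vertices carry a monomial $\eta^I$ and possibly some noises. Each leaf different from the root carries a noise. We simply call these elements trees.

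\begin{notation}
\begin{enumerate}
\item The degree $|\tau|$ of a tree is the sum of the degrees of its decorations. Its size is its number of edges plus its number of noises. We write $\sigma\prec\tau$ if $\sigma$ has a smaller size, or the same size and a smaller total polynomial degree. This order is well-founded.
\item A tree $\cI_a\tau$ is planted. A \emph{product} is a tree with monomial $1$ at the root which has at least two factors, each of them a noise or a planted tree.
\item A subtree of $\tau$ is a tree obtained by choosing a connected subgraph, keeping some of the noises on its vertices, and giving these vertices arbitrary monomials.
\end{enumerate}
\end{notation}

We now cut trees. Choose a connected subgraph containing the root, with some of its noises, and call it the trunk. Split the polynomial $p$ of each of its vertices into $\sum\eta^I\otimes E_Ip$, the left factor staying on the trunk. Then apply $\phi$ to each edge which leaves the trunk and to its source. By Proposition~\ref{tc}, the order of these edges is irrelevant. Put the trunk on the left. Put on the right everything else, with the trunk contracted to the root. The sum over all trunks is the following map.

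\begin{definition}
$\Delta$ is the algebra morphism, with values in the formal sums $\sum_\sigma\sigma\otimes\Delta_\sigma$ indexed by the trees $\sigma$ and with $\Delta_\sigma\in\cT$, such that
\begin{equation}\label{delta}
\begin{gathered}
\Delta p=\sum_I\eta^I\otimes E_Ip,\qquad\Delta\Xi_\nu=\Xi_\nu\otimes1+1\otimes\Xi_\nu,\\
\Delta\cI_a\tau=(\cI_a\otimes\id)\Delta\tau+\sum_I\eta^I\otimes\cI_{E_Ia}\tau .
\end{gathered}
\end{equation}
\end{definition}

By \eqref{poly}, $\Delta p$ is the function $(y,w)\mapsto p(wy)$, so $\Delta$ is indeed multiplicative on $\cP$. It preserves the total degree and the total size. The left factors in $\Delta\tau$ are subtrees of $\tau$.

\subsection{The structure group}

\begin{definition}
Let $z\in G$, and let $\sg:D_E\otimes\cT\to\cP$ be a linear map which vanishes on $D_E\otimes\cP$ and satisfies $\sg(ua,\tau)=u\,\sg(a,\tau)$ for $u\in\cU$. They define an algebra endomorphism $\Gamma$ of $\cT$ by
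\[
\Gamma p=p(z\,\cdot),\qquad\Gamma\Xi_\nu=\Xi_\nu,\qquad\Gamma\cI_a\tau=\cI_a\Gamma\tau+\sg(a,\tau).
\]
We denote by $\cG$ the set of these maps. We denote by $\cG_+$ the set of those for which $\sg(a,\tau)$ always has degree $<|a|+|\tau|$.
\end{definition}

\begin{proposition}\label{group}
\begin{enumerate}
\item For $\Gamma\in\cG$, $\Gamma\tau-\tau$ is a linear combination of subtrees $\sigma\prec\tau$. If $\Gamma\in\cG_+$, they satisfy $|\sigma|<|\tau|$.
\item $\cG$ is a group, and $\cG_+$ is a subgroup.
\item For $\Gamma\in\cG$, $\Delta\circ\Gamma=(\id\otimes\Gamma)\circ\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. This follows by induction on the size, since $\eta^I(z\,\cdot)-\eta^I$ has degree $<|I|$.

2. The first point shows that $\Gamma$ is bijective. The maps $\Gamma'\Gamma$ and $\Gamma^{-1}$ have the required form, with respectively
\[
\sg'(a,\Gamma\tau)+\Gamma'\sg(a,\tau),\qquad-\Gamma^{-1}\sg(a,\Gamma^{-1}\tau).
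\]
Here we use that left translations commute with $\cU$. These formulas preserve the degree condition.

3. Both sides are algebra morphisms. They agree on the noises, and both send $p$ to $(y,w)\mapsto p(zwy)$. If they agree on $\tau$, then
\begin{align*}
\Delta\Gamma\cI_a\tau&=(\cI_a\otimes\Gamma)\Delta\tau+\sum_I\eta^I\otimes\cI_{E_Ia}\Gamma\tau+\Delta\sg(a,\tau),\\
(\id\otimes\Gamma)\Delta\cI_a\tau&=(\cI_a\otimes\Gamma)\Delta\tau+\sum_I\eta^I\otimes\cI_{E_Ia}\Gamma\tau+\sum_I\eta^I\otimes\sg(E_Ia,\tau).
\end{align*}
The last terms are equal, because $\sg(E_Ia,\tau)=E_I\sg(a,\tau)$.
\end{proof}

\begin{remark}
Let $\tilde X$ be the right-invariant field associated to $X$. The infinitesimal form of the third point is $(\id\otimes\tilde X)\phi-\phi(\id\otimes\tilde X)=(X\otimes\id)\phi$. Its transpose is the relation which \cite{Foi} imposes on $\phi$ in order to extend the pre-Lie algebra of planted trees by a post-Lie algebra. Here this post-Lie algebra is the Lie algebra of $G$, with the zero product.
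\end{remark}

\begin{definition}
A set $\cS$ of trees is hereditary if it contains $1$ and, with any tree $\tau$, its factors, the trees which occur in $\Gamma\tau$ for $\Gamma\in\cG_+$, and the tree $\mu$ if $\tau=\cI_a\mu$.
\end{definition}

Each of these operations produces finitely many trees smaller than $\tau$, so any finite set lies in a finite hereditary set $\cS$. By Proposition~\ref{group}, the span of $\cS$, with the action of $\cG_+$, is a regularity structure.

\section{Renormalised models}

\subsection{Preparation maps}

\begin{definition}
A counterterm form is a linear form $\ell$ on $\cT$ such that $\ell(1)=1$, and which vanishes on all other trees, except on products of negative degree. Its preparation map is $R=(\ell\otimes\id)\Delta$.
\end{definition}

The sum defining $R\tau$ is finite, since $\tau$ has finitely many subtrees of negative degree.

\begin{lemma}\label{prep}
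The map $R$ is $\cP$-linear, fixes the noises and the planted trees, and commutes with $\cG$. The trees in $R\tau-\tau$ have a smaller size and a greater degree than $\tau$.
\end{lemma}

\begin{proof}
We have $\ell(p\tau)=p(e)\ell(\tau)$, which gives the $\cP$-linearity. The second claim is read from \eqref{delta}. By Proposition~\ref{group}, $R\Gamma=(\ell\otimes\Gamma)\Delta=\Gamma R$. The last claim holds because $\Delta$ preserves the degree and the size.
\end{proof}

\subsection{Realisations}

We fix $\ell$ and smooth functions $\xi_\nu$ on $G$.

\begin{definition}
A realisation is a map $\Pi=\Pi^\times R$, where $\Pi^\times:\cT\to C^\infty(G)$ is an algebra morphism such that, for some $x\in G$,
\[
\Pi^\times p=p(x^{-1}\,\cdot),\qquad\Pi^\times\Xi_\nu=\xi_\nu,\qquad\Pi^\times\cI_a\tau=a\Pi\tau-\pi(a,\tau),
\]
and $\pi(a,\tau)$ is a polynomial, with $\pi(ua,\tau)=u\pi(a,\tau)$. By induction on the size, we define two kinds of realisations.
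\begin{enumerate}
\item $\Pi_x$ has base point $x$, and $\pi(a,\tau)=T_x^{|a|+|\tau|}(a\Pi_x\tau)$.
\item $\PPi$ has base point $e$, and $\pi(a,\tau)=0$ for all trees $\tau$ containing a noise.
\end{enumerate}
\end{definition}

The first rule is consistent with $\cI_ap=0$, as $a\Pi_xp$ is a polynomial of degree $<|a|+|p|$.

\begin{proposition}\label{compare}
For any two realisations $\Pi$ and $\Pi'$, there is a unique $\Gamma\in\cG$ such that $\Pi^\times=\Pi'^\times\Gamma$ and $\Pi=\Pi'\Gamma$. It satisfies
\begin{equation}\label{three}
\Pi'\sg(a,\tau)=\Pi\cI_a\tau-\Pi'\cI_a\Gamma\tau=\pi'(a,\Gamma\tau)-\pi(a,\tau).
\end{equation}
\end{proposition}

\begin{proof}
The base points determine $\Gamma$ on $\cP$. Assume that $\Gamma$ is constructed on the trees of size $<n$. For $\tau$ of size $n-1$, the identity $\Pi\tau=\Pi'\Gamma\tau$ gives the second equality of \eqref{three}. The first one is equivalent to $\Pi^\times\cI_a\tau=\Pi'^\times\Gamma\cI_a\tau$, and it determines a polynomial $\sg(a,\tau)$ which is $\cU$-linear in $a$. By multiplicativity, $\Pi^\times=\Pi'^\times\Gamma$ up to size $n$. As $R$ does not increase the size, Lemma~\ref{prep} gives $\Pi=\Pi'^\times\Gamma R=\Pi'^\times R\Gamma=\Pi'\Gamma$ up to size $n$.
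\end{proof}

\begin{proposition}\label{model}
Define $\Gamma_{xy}\in\cG$ by $\Pi_y=\Pi_x\Gamma_{xy}$, as in Proposition~\ref{compare}. Then $\Gamma_{xy}\in\cG_+$ and $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$. Moreover, $\Pi_x\tau(x)=0$ if $|\tau|>0$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{three} by induction on the size, and the second one from uniqueness. If $|\tau|>0$, each tree in $R\tau$ has positive degree. So it has a factor of positive degree, which is a monomial or a planted tree. The image of such a factor by $\Pi^\times_x$ vanishes at $x$.
\end{proof}

We call $Z=(\Pi_x,\Gamma_{xy})$ the model of $\xi$ and $\ell$. It is admissible, which means that $\Pi_x\cI_a\tau$ is $a\Pi_x\tau$ minus its Taylor polynomial. It depends smoothly on $x$ and $y$, and is covariant under left translations.

\subsection{The BPHZ model}

\begin{definition}
We fix $\Theta>0$. A tree is \emph{good} if all its subtrees with at least two noises have degree $>-\Theta$.
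\end{definition}

Subtrees of good trees are good.

\begin{proposition}\label{bphz}
Let $\xi$ be smooth, random, centred and stationary under left translations, and assume that its local $C^k$ norms have all moments. There is a unique counterterm form $\ell$, supported by good trees, such that $\E\PPi\tau=0$ for all good trees $\tau$ of negative degree. The model of $\xi$ and $\ell$ is called the BPHZ model.
\end{proposition}

\begin{proof}
Let $\tau$ be a good product of negative degree. In $\PPi^\times R\tau(e)$, the trunks with the same size as $\tau$ contribute exactly $\ell(\tau)$, since $E_I\eta^J(e)=\delta_{I,J}$. The other terms involve $\ell$ only on trees of smaller size. So there is a unique $\ell$ such that $\E\PPi\tau(e)=0$ for all these products.

Let $\Gamma_z\in\cG$ be given by $z$ and $\sg=0$. It commutes with $R$. By induction, $\PPi\tau(z\,\cdot)$ is the function $\PPi\Gamma_z\tau$ built from $\xi(z\,\cdot)$. Hence
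\begin{equation}\label{stat}
\E\PPi\tau(z)=\E\PPi\Gamma_z\tau(e).
\end{equation}
Here $\Gamma_z\tau$ is a combination of subtrees $\sigma$ with the same size as $\tau$, whose coefficients are polynomials in $z$ of degree $|\tau|-|\sigma|$. It therefore suffices to prove $\E\PPi\sigma(e)=0$ for all good $\sigma$ of negative degree.

This holds for products, for noises, and, by $\cP$-linearity, for trees with a non-constant monomial at the root. Let $\sigma=\cI_{uK^j}\mu$. By \eqref{stat} and induction on the size, $\E\PPi\mu$ is a polynomial of degree $\leq|\mu|$. As $|\sigma|<0$, we have $|\mu|<|u|$, so $uK^j$ annihilates it.
\end{proof}

\section{Convergence of the BPHZ models}

\subsection{Statement}

\begin{notation}
We fix a connected normal subgroup $N\neq G$, stable under dilations and possibly trivial. We denote by $\bar Q$ the homogeneous dimension of $G/N$. We assume that $\Theta\leq\bar Q/2$, and we fix exponents $\bar\alpha_\nu<-\Theta$.
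\end{notation}

\begin{definition}\label{noise}
A spectral gap noise is a family $\xi=(\xi_\nu)$ of $N$-invariant random distributions, which is centred, stationary under left translations, and has all moments. It comes with a separable Hilbert space $\fh$ and a linear map $h\mapsto(h_\nu)$ from $\fh$ to families of $N$-invariant distributions, such that:
\begin{enumerate}
\item[(SG)] For all $q\geq2$, and for every polynomial $F$ in $\xi$ with smooth compactly supported kernels,
\[
\|F-\E F\|_{L^q(\Omega)}\leq C_q\|\nabla F\|_{L^q(\Omega;\fh)},
\]
where $\langle\nabla F,h\rangle$ is the derivative of $F$ in the direction $(h_\nu)$.
\item[(H)] Uniformly for $\lambda\leq1$ and $\psi$ in a bounded set,
\[
\|h_\nu\star\psi^\lambda\|_{L^{\bar Q/\Theta}(G/N)}\lesssim\lambda^{\bar\alpha_\nu+\Theta}\|h\|_\fh .
\]
\end{enumerate}
\end{definition}

We say that the degrees $\alpha_\nu$ are generic if, for any non-zero family of integers $n_\nu\geq0$, neither $\sum n_\nu\alpha_\nu$ nor $\Theta+\sum n_\nu\alpha_\nu$ lies in the group generated by the $s_i$ and the $\beta_j$. This excludes countably many hyperplanes.

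Let $\cS$ be finite and hereditary, let $\mathfrak K\subset G$ be compact, and let $r$ be an integer greater than $-\min_\cS|\tau|$. The model norm $\|Z\|$ is the smallest constant such that
\[
|\langle\Pi_x\tau,\psi_x^\lambda\rangle|\leq\|Z\|\lambda^{|\tau|},\qquad|(\Gamma_{x,xz}\tau)_\sigma|\leq\|Z\|\,|z|^{|\tau|-|\sigma|},
\]
for all $\sigma,\tau\in\cS$, $x\in\mathfrak K$, $\lambda\leq1$, $|z|\leq1$, and all $\psi$ supported in the unit ball with $C^r$ norm at most $1$. The subscript $\sigma$ denotes the coefficient of $\sigma$. We define $\|Z-Z'\|$ in the same way.

\begin{theorem}\label{main}
Let $\xi$ be a spectral gap noise, let $\alpha_\nu<\bar\alpha_\nu$ be generic degrees, and let $\cS$ be a finite hereditary set of good trees. For $\varrho\in\cD$ of integral $1$, let $Z_\eps$ be the BPHZ model of $\xi_\eps=\xi\star\varrho^\eps$. There exist $\kappa>0$ and a random admissible model $Z$, independent of $\varrho$, such that for every compact set $\mathfrak K$ and every $q<\infty$,
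\[
\E\|Z_\eps-Z\|^q\lesssim\eps^{\kappa q}.
\]
\end{theorem}

\subsection{Analytic lemmas}

\begin{lemma}\label{test}
\begin{enumerate}
\item For any bounded $\mathfrak B$, there is a bounded sequence $(\psi_k)$ such that $\sup_{\psi\in\mathfrak B}|\langle f,\psi\rangle|\leq\sum_{k\geq1}k^{-2}|\langle f,\psi_k\rangle|$ for all $f$.
\item For polynomials $P=\sum P_I\eta^I$ of bounded degree, $\lambda^{|I|}|P_I|\lesssim[P]_\lambda(e)$.
\item If $F\geq0$ is $N$-invariant, then $\avg_{|z|\lesssim\lambda}F(xz)\lesssim\lambda^{-\Theta}\|F\|_{L^{\bar Q/\Theta}(G/N)}$, where $\avg$ denotes the average.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Expand $\psi$ in a Fourier series on a large cube, in exponential coordinates, and multiply by a cut-off. The coefficients decay faster than any power, uniformly on $\mathfrak B$.

2. Use test functions dual to the monomials.

3. The image in $G/N$ of the uniform law on the ball has a density $\lesssim\lambda^{-\bar Q}$, by scaling. Apply H\"older's inequality.
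\end{proof}

In the next two lemmas, $\|\cdot\|$ is one of the following norms on random functions of $x$:
\[
\sup_x\|F(x)\|_{L^q(\Omega)},\qquad\big\|\|F(x)\|_{L^q(\Omega)}\big\|_{L^{\bar Q/\Theta}(G/N)},\qquad\sup_{x\in\mathfrak K}|F(x)| .
\]
The first two are invariant under $F\mapsto F(\cdot\,z)$. The third one is used for a fixed sample, and the hypotheses are then required on a larger compact set. The two lemmas are forms of the Schauder and reconstruction theorems of \cite{Hai}, for germs in the sense of \cite{CZ,BCZ}.

\begin{lemma}\label{schauder}
Let $K$ be a kernel of order $\beta$, and let $\gamma$ be different from all $|I|$. Let $g_{n,x}$ be smooth functions such that $\|[g_{n,x}]_\mu(x)\|\lesssim\mu^{\gamma-\beta}$ for $\mu=2^{-n}$ and for $\mu=\max(\lambda,2^{-n})$. Then
\[
\sum_n\big\|[(1-T_x^\gamma)(g_{n,x}\star K_n)]_\lambda(x)\big\|\lesssim\lambda^\gamma .
\]
\end{lemma}

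\begin{proof}
We write $g=g_{n,x}$. For $|w|\lesssim2^{-n}$,
\[
|E_I(g\star K_n)(xw)|\lesssim2^{n(|I|-\beta)}[g]_{2^{-n}}(x).
\]
If $2^{-n}>\lambda$, we use \eqref{taylor}: the $n$-th term is bounded by a finite sum of $\lambda^\gamma(2^n\lambda)^{|I|-\gamma}$, with $|I|>\gamma$. If $2^{-n}\leq\lambda$, the Taylor polynomial contributes the same expressions, with $|I|<\gamma$. The remaining part is $[g\star K_n]_\lambda\lesssim2^{-n\beta}[g]_\lambda$, of norm $\lesssim\lambda^\gamma(2^n\lambda)^{-\beta}$. All these series are geometric.
\end{proof}

\begin{notation}
We fix $\chi\in\cD$, non-negative, of integral $1$ and supported in the unit ball. Then $\int\chi_y^\lambda\,dy=1$. For a family of functions $(F_y)$, we put $\bar F^\lambda=\int\chi_y^\lambda F_y\,dy$.
\end{notation}

\begin{lemma}\label{germ}
Let $F_x(y)$ be jointly continuous and $\gamma$-coherent, that is, $\|[F_x-F_{xz}]_\lambda(x)\|\lesssim\lambda^\gamma$ for $|z|\lesssim\lambda$. Then:
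\begin{enumerate}
\item $\|[F_x-\bar F^\lambda]_\lambda(x)\|\lesssim\lambda^\gamma$.
\item $[\bar F^\lambda]_\lambda(x)\lesssim\avg_{|z|\lesssim\lambda}[F_{xz}]_\lambda(xz)$, with test functions supported in the unit ball on the right.
\item If $\gamma>0$ and $f(y)=F_y(y)$, then $\|[F_x-f]_\lambda(x)\|\lesssim\lambda^\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi_x^\lambda\chi_{xz}^\lambda$ vanishes unless $|z|\lesssim\lambda$. It is then $\lambda^{-Q}$ times a test function at scale $\lambda$ around $xz$, taken in a bounded set and supported in the support of $\chi$. This gives the second point. It also gives the first one, since $F_x-\bar F^\lambda=\int\chi^\lambda_y(F_x-F_y)\,dy$. For $\mu\leq\lambda$,
\[
\bar F^\mu-\bar F^{\mu/2}=\iint\chi_y^\mu\chi_{y'}^{\mu/2}(F_y-F_{y'})\,dy\,dy' .
\]
Put $y=xz$ and $y'=yw$. The function $\psi_x^\lambda\chi_y^\mu\chi_{y'}^{\mu/2}$ vanishes unless $|z|\lesssim\lambda$ and $|w|\lesssim\mu$. It is then $(\lambda\mu)^{-Q}$ times a test function at scale $\mu$ around $y$. So
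\[
[\bar F^\mu-\bar F^{\mu/2}]_\lambda(x)\lesssim\avg_{|z|\lesssim\lambda}\ \avg_{|w|\lesssim\mu}[F_{xz}-F_{xzw}]_\mu(xz),
\]
whose norm is $\lesssim\mu^\gamma$. We sum over $\mu=2^{-n}\lambda$, and use that $\bar F^\mu\to f$ locally uniformly.
\end{proof}

\subsection{Moment estimates}

We call smooth noise a finite family of linear combinations of functions $\xi_\nu\star\psi$, with $\psi\in\cD$. Its directions are the same combinations of the $h_\nu\star\psi$. Any component of a model built on it, once tested, is a polynomial to which (SG) applies. In this subsection, $\xi$ denotes a smooth noise.

\begin{proposition}\label{moments}
Assume that the $\alpha_\nu<-\Theta$ are generic, and that $\xi$ satisfies \textup{(H)} with the exponents $\alpha_\nu$. For every good tree $\tau$ and every $q<\infty$, the BPHZ model satisfies
\[
\sup_x\big\|[\Pi_x\tau]_\lambda(x)\big\|_{L^q(\Omega)}\lesssim\lambda^{|\tau|}.
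\]
The constant depends on the noise only through the constants in \textup{(SG)} and \textup{(H)}.
\end{proposition}

The proof uses marked trees. Let $q_0\in(1,2]$, and let $h$ be a random element of $\fh$ with $\E\|h\|^{q_0}\leq1$. For $\theta\in\{0,\Theta\}$, we add noises $\dot\Xi_\nu$ of degree $\alpha_\nu+\theta<0$, realised by $h_\nu$. We extend $\ell$ by $0$ on the trees which contain one of them. This gives two models $(\Pi^\theta_x,\Gamma^\theta_{xy})$, which agree with the BPHZ model on $\cT$.

A marked version of $\tau\in\cT$ is obtained by replacing one $\Xi_\nu$ by $\dot\Xi_\nu$. Its degree is $|\tau|_\theta=|\tau|+\theta$. For unmarked trees, we put $|\tau|_\theta=|\tau|$. Let $\mathsf d\tau$ be the sum of the marked versions of $\tau$. From \eqref{delta}, $\Delta\mathsf d=(\mathsf d\otimes\id+\id\otimes\mathsf d)\Delta$, so $R\mathsf d=\mathsf dR$. By induction on the size,
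\begin{equation}\label{deriv}
\big\langle\nabla\langle\Pi_x\tau,\psi\rangle,h\big\rangle=\langle\Pi^0_x\mathsf d\tau,\psi\rangle .
\end{equation}
By Proposition~\ref{compare}, we can write $\Pi_x^0=\Pi_x^\Theta\Lambda_x$ and $\PPi=\Pi_e\Gamma^\flat$. The map $\Lambda_x$ fixes the unmarked trees. So, for a marked tree $\tau$,
\[
\Lambda_x\tau=\tau+\sum_\sigma c_\sigma(x)\sigma,
\]
where the $\sigma$ are unmarked subtrees of smaller size.

\begin{proof}[Proof of Proposition~\ref{moments}]
A quantity which does not involve $h$ is measured in the norm $\sup_x\|\cdot\|_{L^q(\Omega)}$, for all $q<\infty$. A quantity which is linear in $h$ is measured for all $1\leq q<q_0$, in the same norm if $\theta=0$, and in $L^{\bar Q/\Theta}(G/N;L^q(\Omega))$ if $\theta=\Theta$. Every product below has at most one factor of the second kind, so H\"older's inequality applies. We prove the following statements, uniformly in $h$, for the good trees and their marked versions.
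\begin{enumerate}
\item[(P)] $\|[\Pi^\theta_x\tau]_\lambda(x)\|\lesssim\lambda^{|\tau|_\theta}$.
\item[(G)] $\|(\Gamma^\theta_{x,xz}\tau)_\sigma\|\lesssim|z|^{|\tau|_\theta-|\sigma|_\theta}$, for $|z|\lesssim1$.
\item[(C)] If $\tau$ is marked, $\sup_x\avg_{|z|\lesssim\lambda}\|c_\sigma(xz)\|_{L^q(\Omega)}\lesssim\lambda^{|\tau|_0-|\sigma|}$.
\item[(B)] If $\tau$ is unmarked, the coefficients of $\Gamma^\flat\tau$ have bounded moments.
\end{enumerate}
We proceed by induction on the underlying unmarked tree, for the order $\prec$, and we treat its marked versions first. The statements are clear for monomials. Statements (G), (C) and (B) are trivial for noises, and pass from the factors of a tree to this tree. Statement (P) passes from $\sigma$ to $\eta^I\sigma$, as $\Pi^\theta_x$ is $\cP$-linear. Three cases remain.

\emph{First case: $\tau=\cI_a\mu$, marked or not.} Let $a=uK$, with $K$ of order $\beta$, and $\gamma=|\mu|_\theta+\beta$. Then $\Pi^\theta_x\tau=u(1-T_x^\gamma)(\Pi^\theta_x\mu\star K)$. Moving $u$ to the test function costs $\lambda^{-|u|}$. So (P) follows from Lemma~\ref{schauder}, which applies by genericity.

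For any pair of realisations with $\Pi=\Pi'\Gamma$, equation \eqref{three} reads
\begin{equation}\label{threebis}
\Gamma\tau=\sum_\sigma(\Gamma\mu)_\sigma\cI_a\sigma+\sg,\qquad\Pi'\sg=\Pi\tau-\sum_\sigma(\Gamma\mu)_\sigma\Pi'\cI_a\sigma .
\end{equation}
The coefficients $(\Gamma\mu)_\sigma$ are controlled by the induction hypothesis, and (P) is known for all the $\cI_a\sigma$. For the three pairs below, $\sg$ has bounded degree, and we estimate its coefficients by Lemma~\ref{test}(2).
\begin{itemize}
\item Take $\Pi=\Pi^\theta_{xz}$, $\Pi'=\Pi^\theta_x$ and $\lambda$ comparable to $|z|$. Tested at scale $\lambda$ around $x$, each term of $\Pi'\sg$ has norm $\lesssim\lambda^{|\tau|_\theta}$. This gives (G).
\item Take $\Pi=\Pi^0_x$ and $\Pi'=\Pi_x^\Theta$. With the coefficients $c_\sigma$ of $\mu$,
\[
\lambda^{|I|}|\sg_I(x)|\lesssim[\Pi_x^0\tau]_\lambda(x)+[\Pi_x^\Theta\tau]_\lambda(x)+\sum_\sigma|c_\sigma(x)|\,[\Pi_x\cI_a\sigma]_\lambda(x).
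\]
Take the norm in $L^q(\Omega)$, and average over a ball of radius $\lesssim\lambda$. Each term gives $\lambda^{|\tau|_0}$: the first one by (P), the second one by (P) and Lemma~\ref{test}(3), the last one by (C) for $\mu$. This gives (C).
\item Take $\Pi=\PPi$, $\Pi'=\Pi_e$ and $\lambda=1$. We have $[\PPi\tau]_1\lesssim[\PPi\mu]_1=[\Pi_e\Gamma^\flat\mu]_1$, which has bounded moments at $e$. This gives (B).
\end{itemize}

In the two other cases, $\tau$ is a noise or a product, and only (P) is missing. We have $\Pi^\theta_x\tau-\Pi^\theta_{xz}\tau=\Pi^\theta_x(\tau-\Gamma^\theta_{x,xz}\tau)$. By (G) for $\tau$ and (P) for smaller trees, the family $\Pi_x^\theta\tau$ is $|\tau|_\theta$-coherent.

\emph{Second case: $\tau$ is a marked noise or a marked product.} Let us begin with $\theta=\Theta$. For $\dot\Xi_\nu$, (P) follows from (H), Lemma~\ref{test}(1) and Minkowski's inequality, since $q\leq2\leq\bar Q/\Theta$. A product has at least two noises, so $|\tau|_\Theta>0$ because it is good. Then $\Pi_x^\Theta\tau(x)=0$ by Proposition~\ref{model}, and (P) is Lemma~\ref{germ}(3).

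Let now $\theta=0$. By the first two points of Lemma~\ref{germ},
\[
\big\|[\Pi^0_x\tau]_\lambda(x)\big\|_{L^q(\Omega)}\lesssim\lambda^{|\tau|_0}+\avg_{|z|\lesssim\lambda}\big\|[\Pi_{xz}^0\tau]_\lambda(xz)\big\|_{L^q(\Omega)} .
\]
We insert $\Pi_y^0\tau=\Pi_y^\Theta\tau+\sum c_\sigma(y)\Pi_y\sigma$. By Lemma~\ref{test}(3), the first term contributes $\lambda^{-\Theta}\lambda^{|\tau|_\Theta}=\lambda^{|\tau|_0}$. By (C), and by (P) for $\sigma$, so do the others.

\emph{Third case: $\tau$ is an unmarked noise or product.} If $|\tau|>0$, we use Lemma~\ref{germ}(3) again. Otherwise $|\tau|<0$, by genericity. Let $F=\langle\Pi_e\tau,\psi^\lambda\rangle$ and $q\geq2$. Take $q_0=q/(q-1)$, and take for $h$ the multiple of $\|\nabla F\|_\fh^{q-2}\nabla F$ with $\E\|h\|^{q_0}=1$. By (SG), \eqref{deriv} and the second case,
\[
\|F-\E F\|_{L^q(\Omega)}\lesssim\|\nabla F\|_{L^q(\Omega;\fh)}=\E\langle\Pi^0_e\mathsf d\tau,\psi^\lambda\rangle\lesssim\lambda^{|\tau|}.
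\]
It remains to bound $\E F$. For the family $F_y=\Pi_y\tau$, stationarity shows that $\E\bar F^\lambda$ is the constant function $m(\lambda)=\E\langle\Pi_e\tau,\chi^\lambda\rangle$. By Lemma~\ref{germ}(1),
\[
\Big|\E\langle\Pi_e\tau,\psi^\lambda\rangle-m(\lambda)\int\psi\Big|\lesssim\lambda^{|\tau|}.
\]
With $\psi=\chi^s$, this gives $|m(s\lambda)-m(\lambda)|\lesssim\lambda^{|\tau|}$ for $1\leq s\leq2$. Moreover, $\Pi_e\tau=\PPi\tau-\Pi_e(\Gamma^\flat\tau-\tau)$. So $|m(1)|\lesssim1$, by Proposition~\ref{bphz}, (B), and (P) for smaller trees. As $|\tau|<0$, summing over the scales gives $|m(\lambda)|\lesssim\lambda^{|\tau|}$.

Hence $\|F\|_{L^q(\Omega)}\lesssim\lambda^{|\tau|}$, uniformly for $\psi$ in a bounded set. Lemma~\ref{test}(1) and stationarity give (P).
\end{proof}

\subsection{From moments to convergence}

\begin{proposition}\label{kolmo}
Let $Z$ be the model of a random smooth $\xi$ and of a form $\ell$, with generic degrees. Let $\cS$ be finite and hereditary. Assume that, for some $\kappa,\lambda_0>0$, all $\tau\in\cS\setminus\cP$ and all $q<\infty$,
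\[
\sup_x\big\|[\Pi_x\tau]_\lambda(x)\big\|_{L^q(\Omega)}\lesssim\lambda^{|\tau|+\kappa}\qquad(\lambda\leq\lambda_0),
\]
for test functions supported in the unit ball. Then the moments of $\|Z\|$ are bounded in terms of the constants in this hypothesis.
\end{proposition}

\begin{proof}
We fix the sample, and prove (P) and (G) on $\cS$ for the supremum norm on compact sets, by the same induction as above. The arguments for (G), for planted trees and for multiples of monomials are deterministic. They produce constants which are polynomial in the previous ones. For a noise or a product, Lemma~\ref{germ} and H\"older's inequality give
\[
\sup_{x\in\mathfrak K}\lambda^{-|\tau|}[\Pi_x\tau]_\lambda(x)\lesssim C+\lambda^{-|\tau|-Q/q}\big\|[\Pi_y\tau]_\lambda(y)\big\|_{L^q(\mathfrak K',dy)},
\]
where $C$ is polynomial in the previous constants and $\mathfrak K'$ is compact. Up to enlarging $\mathfrak B$, it suffices to consider $\lambda=2^{-n}\lambda_0$. The last term has norm $\lesssim\lambda^{\kappa-Q/q}$ in $L^q(\Omega)$, which is summable over $n$ when $q$ is large.

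Let finally $\psi$ be only bounded in $C^r$. Choose $\omega\in\cD$ of integral $1$ which annihilates the non-constant monomials of degree $<r$, and write
\[
\psi=\psi*\omega+\sum_{n\geq0}\psi*(\omega^{2^{-n-1}}-\omega^{2^{-n}}).
\]
By \eqref{taylor}, a left-invariant derivative $u$ of the $n$-th term is $O(2^{-n(r-|u|)})$. Multiplying by $\int\chi_y^{2^{-n}}dy=1$, we write this term as $2^{-nr}$ times an integral over $|y|\lesssim1$ of test functions at scale $2^{-n}$ around $y$, taken in a fixed bounded set. We re-expand $\tau$ at the point $x(\lambda\cdot y)$. By (P) and (G), the $n$-th term contributes at most a multiple of $\lambda^{|\tau|}\sum_\sigma2^{-n(r+|\sigma|)}$, which is summable.
\end{proof}

To compare two mollifications, we regard their difference as an additional noise, a device used for instance in \cite{CCHS}.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $0<\kappa\leq1$ and generic degrees $\alpha^+_\nu\in[\alpha_\nu+\kappa,\bar\alpha_\nu-\kappa]$. We take them so close to the $\alpha_\nu$ that no sign changes among the degrees of the subtrees of elements of $\cS$, and of the trees $\cI_{E_IK^j}\mu$ with $\mu\in\cS$. This is possible by genericity, because the set of the $|I|$ is discrete. The two choices of degrees then define the same BPHZ model on $\cS$.

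Let $\eps'\leq\eps$, where the two mollifiers may be different. Consider the smooth noise with components
\[
\xi'=\xi_{\eps'},\qquad\xi''=\eps^{-\kappa}(\xi_\eps-\xi_{\eps'}).
\]
The function $\psi^\lambda*\varrho^\eps$ is a test function at scale $\max(\lambda,\eps)$. If $\eps\leq\lambda$, it differs from $\psi^\lambda$ by $\eps/\lambda$ times a test function at scale $\lambda$. As $\bar\alpha_\nu+\Theta<0$, it follows that $(\xi',\xi'')$ satisfies (H) with the exponents $\bar\alpha_\nu-\kappa$, uniformly in $\eps$ and $\eps'$. We give its symbols $\Xi'_\nu,\Xi''_\nu$ the degree of $\Xi_\nu$. Let $\hat Z$ be its BPHZ model, with form $\hat\ell$, on the trees which become elements of $\cS$ when the primes are erased. We apply Proposition~\ref{moments} with the degrees $\alpha^+_\nu$, and then Proposition~\ref{kolmo}. The moments of $\|\hat Z\|$ are thus bounded uniformly in $\eps$ and $\eps'$.

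Let $J_t$ be the substitution $\Xi_\nu\mapsto\Xi_\nu'+t\Xi''_\nu$, and $J'$ the substitution $\Xi'_\nu\mapsto\Xi_\nu$, $\Xi''_\nu\mapsto0$. The map $J_t$ commutes with $\Delta$ and with the $\cI_a$, and preserves the degrees. By the uniqueness in Proposition~\ref{bphz}, $\hat\ell J_t$ is the BPHZ form of $\xi'+t\xi''$. By induction on the size, the corresponding model $Z^t$ is given by
\[
\Pi^t_x=\hat\Pi_xJ_t,\qquad\Gamma_{xy}^t=J'\hat\Gamma_{xy}J_t .
\]
It is polynomial in $t$, so it makes sense for complex $t$, and
\begin{equation}\label{interp}
\|Z^t-Z^0\|\lesssim|t|\,\|\hat Z\|\qquad(|t|\leq1).
\end{equation}
We have $Z^0=Z_{\eps'}$, and $Z^t=Z_\eps$ for $t=\eps^\kappa$. So $(Z_\eps)$ is Cauchy with the stated rate, and its limit does not depend on $\varrho$. The algebraic identities pass to the limit. So does admissibility, since the Taylor coefficients are given by the geometric series of Lemma~\ref{schauder}.
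\end{proof}

\section{Examples}

\subsection{Gaussian noises}

\begin{proposition}\label{gauss}
Let $W$ be the white noise of $G/N$, and let $k$ be a kernel of order $b<\bar Q/2$. Then $\xi=W\star k$ is a spectral gap noise, with $\bar\alpha=b-\bar Q/2$ and any $\Theta\in(0,-\bar\alpha)$. The same holds for $W$, with $b=0$.
\end{proposition}

\begin{proof}
Take $\fh=L^2(G/N)$, with the directions $h\star k$. Then (SG) is the Gaussian Poincar\'e inequality in $L^q$. By Young's inequality on $G/N$, the $n$-th term of $k$ contributes $2^{-nb}\max(\lambda,2^{-n})^{\Theta-\bar Q/2}\|h\|$ to (H). The sum over $n$ is $\lesssim\lambda^{\bar\alpha+\Theta}\|h\|$. For $W$, one application of Young's inequality suffices.
\end{proof}

\begin{example}
We consider one kernel, of order $2$, and take $\alpha$ slightly smaller than $\bar\alpha$.
\begin{enumerate}
\item For a nonlinearity $f(u)\xi$, each vertex carries at most one noise. In the subcritical case $\alpha>-2$, a subtree with at least two noises has degree $\geq2\alpha+2>\bar\alpha$. If $\bar Q\geq4$, all these trees are good for a suitable $\Theta$. This covers the heat operator of any non-abelian Carnot group, with a spatial or a space-time noise, and the kinetic Fokker--Planck operator, with a space-time noise.
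\item For the equation $(\partial_t-L)u=-u^3+\xi$ on the first Heisenberg group, $Q=6$, and subcriticality means $\alpha>-3$. For $-3<\alpha<-2$, a subtree with at least two noises has degree $\geq3\alpha+6>\bar\alpha$. All the trees are again good.
\end{enumerate}
In these cases, the models converge in the full subcritical regime.
\end{example}

\subsection{The Anderson equation}

\begin{notation}
In this subsection, $G$ is a non-abelian Carnot group, so $Q\geq4$, and $N$ is trivial. We denote by $X_1,\dots,X_m$ a basis of the first layer, and we put $L=\sum_{i\leq m}X_i^2$. Let $S$ be the quotient of $G$ by a cocompact discrete subgroup acting on the left. Functions on $S$ are identified with periodic functions on $G$.
\end{notation}

\begin{theorem}\label{anderson}
Let $\xi=W\star k+V_0$, where $W$ is the white noise of $S$, $k$ is a kernel of order $b>Q/2-2$, and $V_0$ is a random continuous function on $S$. There are constants $c_\eps$ such that the operators
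\[
H_\eps=-L-\xi\star\varrho^\eps+c_\eps
\]
on $L^2(S)$ converge in probability, in the norm resolvent sense. The limit $H$ is self-adjoint, bounded below, has compact resolvent, and does not depend on $\varrho$. For $u_0\in L^2(S)$, the solutions of
\[
\partial_tu_\eps=Lu_\eps+u_\eps(\xi\star\varrho^\eps-c_\eps),\qquad u_\eps(0)=u_0,
\]
converge in probability to $e^{-tH}u_0$, in $C([0,T],L^2(S))$ for all $T$.
\end{theorem}

The condition on $b$ says that the regularity $b-Q/2$ of the noise is greater than $-2$, which is exactly subcriticality. We shall conjugate $H_\eps$ by a positive function, as in \cite{HL,MZ}. For the full subcritical regime in flat space, see \cite{MZ,FMM}.

By \cite[Theorem 2.1]{Fol}, $-L$ has a fundamental solution $\mathsf G$ which is smooth away from $e$ and homogeneous of degree $2-Q$. It is invariant under inversion, since $L$ is symmetric. Let $\zeta\in\cD$ be invariant under inversion and equal to $1$ near $e$. For dyadic $\delta\leq1$, the function $K^\delta(z)=\mathsf G(z)\zeta(\delta^{-1}\cdot z)$ is a kernel of order $2$, which is a sum of terms $K_n$ with $2^{-n}\leq\delta$. There is $\omega\in\cD$ such that
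\begin{equation}\label{green}
-L(f\star K^\delta)=f-f\star\omega^\delta .
\end{equation}
We use the single kernel $K=K^{\delta_0}$, for a small $\delta_0$, and we write $\cI=\cI_K$.

A kernel of order $b$ is also a kernel of any smaller positive order. So, for a small $\kappa_0>0$, we may take $\bar\alpha=-2+3\kappa_0$, $\Theta=2-\frac72\kappa_0$, and $\alpha$ generic and close to $-2+2\kappa_0$. We fix $\gamma\in(-\alpha,2)$, and we put
\[
v_0(p)=p,\qquad v_{j+1}(p)=\cI(\Xi v_j(p)).
\]
Let $\mathcal V$ be the finite set of the trees $v_j(p)$ of degree $<\gamma$. Here $p\in\{1,\eta_1,\dots,\eta_m\}$, and the span of $\mathcal V$ is stable under $\cG_+$. Let $\cS$ be a finite hereditary set of good trees containing $\sigma$, $\Xi\sigma$ and $\cI(\Xi\sigma)$ for $\sigma\in\mathcal V$. It exists, because $2\alpha+2>-\Theta$.

\begin{lemma}\label{counter}
Let $\ell$ be the BPHZ form of a stationary smooth noise on $G$, and $\ell_j=\ell(\Xi v_{j-1}(1))$. For all $n\geq0$ and $p\in\cP$,
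\[
R(\Xi v_n(p))=\Xi v_n(p)+\sum_{j=2}^{n+1}\ell_j\,v_{n+1-j}(p).
\]
\end{lemma}

\begin{proof}
A trunk of $\Xi v_n(p)$ which omits the noise of one of its vertices is a monomial, or has positive degree. The other trunks are the $\Xi v_{j-1}(\eta^I)$. They can lie in the support of $\ell$ only if $j\geq2$ and $|I|\leq1$. So \eqref{delta} gives the formula, with $\ell_j$ replaced by the operator
\[
B_j=\ell_j+\sum_{i\leq m}b_{j,i}X_i,\qquad b_{j,i}=\ell(\Xi v_{j-1}(\eta_i)),
\]
where $X_i$ acts on the polynomial $p$ or on the edge at the root. Let us prove by induction on $j$ that $b_{j,i}=0$.

Let $B_1$ be the multiplication by the noise. The formula shows that $\PPi(\Xi v_{j-1}(p))=A_jp$, where
\[
A_j=\sum_{j_1+\dots+j_l=j}B_{j_1}KB_{j_2}K\cdots KB_{j_l}.
\]
As $K$ is a symmetric operator, the induction hypothesis shows that $A_j-\sum_ib_{j,i}X_i$ is symmetric. Its expectation is left-invariant. So it is $f\mapsto f\star C$, for a compactly supported measure $C$ invariant under inversion. As $\eta_i(z^{-1})=-\eta_i(z)$, we obtain $\E A_j\eta_i(e)=b_{j,i}$. If $\Xi v_{j-1}(\eta_i)$ has negative degree, this expectation is zero by Proposition~\ref{bphz}. Otherwise, $b_{j,i}=0$ by definition.
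\end{proof}

\begin{notation}
Let $Z$ be the model of a smooth periodic function, possibly complex-valued, and of a form $\ell$. Let $\delta\leq\delta_0$ be dyadic. For a periodic function $U$ with values in the span of $\mathcal V$, $\|U\|_\delta$ is the smallest constant such that, for $\sigma\in\mathcal V$ and $|z|\leq\delta$,
\[
|U_\sigma(x)|\leq\|U\|_\delta\,\delta^{-|\sigma|},\qquad|(U(x)-\Gamma_{x,xz}U(xz))_\sigma|\leq\|U\|_\delta\,\delta^{-\gamma}|z|^{\gamma-|\sigma|}.
\]
We put $f_U(x)=\Pi_x(\Xi U(x))(x)$. Let $\cQ$ be the projection on the trees of degree $<\gamma$. For smooth $U$, we put $MU(x)=\cQ\cI(\Xi U(x))+P_x$, where $P_x\in\cP$ is defined by
\[
\Pi_xP_x=T_x^\gamma\big(f_U\star K^\delta-\Pi_x\cQ\cI(\Xi U(x))\big).
\]
\end{notation}

The function $MU$ is smooth, and its coefficient of $1$ is $f_U\star K^\delta$.

\begin{lemma}\label{contract}
$\|MU\|_\delta\lesssim\delta^{\alpha+2}\|U\|_\delta$ and $\sup_x[f_U]_\delta(x)\lesssim\delta^\alpha\|U\|_\delta$. The constants depend only on a bound for $\|Z\|$ on a large compact set.
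\end{lemma}

\begin{proof}
Assume that $\|U\|_\delta=1$, write $f=f_U$, and let $\lambda\leq\delta$. The second bound on $U$ extends to $|z|\lesssim\delta$, by the first one. So the family $F_x=\Pi_x(\Xi U(x))$ is $(\gamma+\alpha)$-coherent at these scales, with constant $\delta^{-\gamma}$. By Lemma~\ref{germ}(3), $[f-F_x]_\lambda(x)\lesssim\delta^\alpha(\lambda/\delta)^{\gamma+\alpha}$. As $[F_x]_\delta(x)\lesssim\delta^\alpha$, we obtain the bound on $f$.

Let $F_x'$ be the sum of the $U_\sigma(x)\Pi_x(\Xi\sigma)$ with $|\sigma|+\alpha+2<\gamma$. Put $g_{n,x}=f-F'_x$ if $2^{-n}\leq\delta$, and $g_{n,x}=-F'_x$ if $\delta<2^{-n}\leq\delta_0$. Then $[g_{n,x}]_\mu(x)\lesssim\delta^\alpha(\mu/\delta)^{\gamma-2}$, for $\mu\leq\delta$ in the first case and for $\mu\geq\delta$ in the second one. By admissibility,
\[
f\star K^\delta-\Pi_xMU(x)=\sum_{2^{-n}\leq\delta_0}(1-T^\gamma_x)(g_{n,x}\star K_n).
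\]
So Lemma~\ref{schauder} gives
\begin{equation}\label{rem}
[f\star K^\delta-\Pi_xMU(x)]_\lambda(x)\lesssim\delta^{\alpha+2}(\lambda/\delta)^\gamma .
\end{equation}

Let $\sigma'=\cI(\Xi\sigma)\in\mathcal V$. Its coefficient in $MU(x)$ is $U_\sigma(x)$, which is at most $\delta^{\alpha+2-|\sigma'|}$. Its coefficient in $MU(x)-\Gamma_{x,xz}MU(xz)$ is
\[
(U(x)-\Gamma_{x,xz}U(xz))_\sigma+\big(\Gamma_{x,xz}(1-\cQ)\cI(\Xi U(xz))\big)_{\sigma'} .
\]
For $|z|\leq\delta$, both terms are $\lesssim\delta^{\alpha+2-\gamma}|z|^{\gamma-|\sigma'|}$. These are the required bounds on the non-polynomial coefficients.

For the polynomial ones, we use Lemma~\ref{test}(2). By \eqref{rem} and the bound on $f$, we have $[\Pi_xMU(x)]_\delta(x)\lesssim\delta^{\alpha+2}$. By \eqref{rem} at $x$ and at $xz$, with $\lambda=|z|$,
\[
[\Pi_x(MU(x)-\Gamma_{x,xz}MU(xz))]_\lambda(x)\lesssim\delta^{\alpha+2}(\lambda/\delta)^\gamma .
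\]
In both estimates, the non-polynomial terms satisfy the same bound, so the polynomial part does too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{anderson}]
\emph{The models.} Any finite number of terms of $k$ gives a smooth function, which we move into $V_0$. So we may assume that $k$ has a small support. We use the BPHZ forms of the mollifications of $\tilde W\star k$, where $\tilde W$ is the white noise of $G$, and we put $c_\eps=-\sum_{j\geq2}\ell_j$. This sum is finite.

As $S$ is compact, the projection $G\to S$ is injective on all balls of some fixed radius, and on such a ball $W$ has the law of $\tilde W$. Assume that $\lambda$, $\eps$, $\delta_0$ and the support of $k$ are small. For $\tau\in\cS$, and for test functions supported in the unit ball, $[\Pi_x\tau]_\lambda(x)$ depends only on the white noise in one of these balls. So it has the same law for $W$ and for $\tilde W$. By Propositions~\ref{gauss} and~\ref{moments}, the hypothesis of Proposition~\ref{kolmo} holds for the periodic noises. Hence \eqref{interp} holds for them, with the same moment bounds on $\|\hat Z\|$.

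Let $(\eps_n)$ be a decreasing sequence with $\eps_n\leq2^{-n}$. We allow the mollifier to alternate between two choices. Let $Z_n^t$ and $\hat Z_n$ be the models associated to $\eps=\eps_n$ and $\eps'=\eps_{n+1}$. The series $\sum\eps_n^{\kappa/2}\|\hat Z_n\|$ converges almost surely. So, almost surely, the models $Z_n^t$ with $|t|\leq\eps_n^{\kappa/2}$ are uniformly bounded. We fix such a sample.

\emph{A positive function.} By Lemma~\ref{contract}, there is one $\delta$ such that $M$ has norm $\leq1/3$ for all these models. Put $U=\sum_{j\geq0}M^j1$ and $w=U_1$. Then $|w-1|\leq1/2$ and $w=1+f_U\star K^\delta$. By the definition of $M$, the coefficient of each $v_j(1)\in\mathcal V$ in $U$ is $w$.

Let us compute $f_U$ for the model of $\xi_{\eps}=(W\star k)\star\varrho^\eps$. All the elements of $\mathcal V$ except $1$ have positive degree, so their images by $\Pi_x^\times$ vanish at $x$. If $\ell_j\neq0$, then $|v_{j-1}(1)|<-\alpha<\gamma$. So Lemma~\ref{counter} gives $f_U=w(\xi_\eps-c_\eps)$. By \eqref{green},
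\[
(-L-\xi_\eps+c_\eps)w=-f_U\star\omega^\delta .
\]
In particular, $w$ is smooth, by hypoellipticity.

The functions $w$ and $f_U\star\omega^\delta$ attached to $Z_n^t$ are uniform limits of polynomials in $t$. By Lemma~\ref{contract}, they are uniformly bounded on the disc $|t|\leq\eps_n^{\kappa/2}$. By Cauchy's estimate, their values at $t=0$ and at $t=\eps_n^\kappa$ differ by $O(\eps_n^{\kappa/2})$, which is summable. Moreover, $V_0\star\varrho^\eps\to V_0$ uniformly. We have thus obtained smooth functions $w_n$ with values in $[1/2,3/2]$, such that $w_n$ and $V_n=H_{\eps_n}w_n/w_n$ converge uniformly on $S$. We denote their limits by $w$ and $V$.

\emph{The operators.} Let $\mathcal W$ be the space of the $g\in L^2(S)$ such that $X_ig\in L^2(S)$ for $i\leq m$. An integration by parts shows that the quadratic form of $H_{\eps_n}$ is
\[
w_ng\longmapsto\int_S\Big(\sum_{i\leq m}|X_ig|^2+V_ng^2\Big)w_n^2,\qquad g\in\mathcal W .
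\]
With $w$ and $V$, the same formula defines a closed form on the dense subspace $w\mathcal W$, which is bounded below. Let $H$ be its operator. For $a>1+\sup_n\|V_n\|_\infty$, we have $(H_{\eps_n}+a)^{-1}=w_n\mathcal A_n^{-1}w_n$, where $\mathcal A_n:\mathcal W\to\mathcal W^*$ is given by the form above, with $V_n+a$ in place of $V_n$. The $\mathcal A_n$ are uniformly coercive and converge in norm. So $(H_{\eps_n}+a)^{-1}\to(H+a)^{-1}$ in norm.

These resolvents are compact, as $\mathcal W$ embeds compactly in $L^2(S)$. The $H_{\eps_n}$ are uniformly bounded below, so $e^{-tH_{\eps_n}}u_0\to e^{-tH}u_0$ uniformly on $[0,T]$.

Any sequence tending to $0$ has a subsequence of the kind considered. Two such sequences have subsequences which can be interlaced. So $H$ depends neither on the sequence nor on $\varrho$, and the convergences hold in probability as $\eps\to0$.
\end{proof}

\end{document}
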